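\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\uuu}{\mathsf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
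\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Ste}{\mathrm{Ste}}
\newcommand{\reg}{_{\mathrm{reg}}}
\newcommand{\WS}{\mathbf{WS}_1}
\newcommand{\Cob}{\mathbf{Cob}_2}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{A short construction of the Grothendieck--Springer TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30 (primary); 53D17, 53D20 (secondary)}
\keywords{Grothendieck--Springer resolution, Moore--Tachikawa variety, cotangent groupoid}

\begin{abstract}
Let $G$ be a connected complex semisimple group. To each partial Grothendieck--Springer resolution of its Lie algebra, Crooks and Mayrand attach a symplectic groupoid, a two-dimensional TQFT, and Lagrangian relations to the open Moore--Tachikawa varieties. We give short proofs of their three main theorems and of the multiplicative counterparts.

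The symplectic groupoid is the cotangent bundle of a variety of cosets in $G$. The slice that determines the TQFT is a one-sheeted covering of the adjoint quotient of a Levi factor, by an argument that treats Kostant and Steinberg slices together. The Lagrangian relation is a base change of an open Moore--Tachikawa variety. This description shows it to be closed and embedded, where the original theorem asserts only that it is immersed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
Fix a connected complex semisimple affine algebraic group $G$, and identify its Lie algebra $\g$ with $\g^*$ through the Killing form $\langle\cdot,\cdot\rangle$. Moore and Tachikawa \cite{MT} predicted that $G$ gives rise to a two-dimensional topological quantum field theory (TQFT) whose values are symplectic varieties. Ginzburg and Kazhdan \cite{GK} built candidates for these values by affinizing the \textit{open Moore--Tachikawa varieties}. Crooks and Mayrand \cite{CM1} then placed the open varieties in a TQFT valued in a $1$-shifted Weinstein symplectic category $\WS$. The input to their construction is a quasi-symplectic groupoid with a suitable slice.

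Their subsequent paper \cite{CM2} finds such input for every conjugacy class $\cC$ of parabolic subgroups of $G$, or equivalently of parabolic subalgebras of $\g$. The base of the groupoid is one of the partial Grothendieck--Springer resolutions
$$\g_{\cC}\coloneqq\{(Q,x)\in\cC\times\g:x\in\mathrm{Lie}(Q)\}\quad\text{and}\quad G_{\cC}\coloneqq\{(Q,x)\in\cC\times G:x\in Q\}.$$
We write $\mu$ for the projection $(Q,x)\mapsto x$ in both cases. If $P\in\cC$ has unipotent radical $U$ and Levi quotient $L=P/U$, then $\g_{\cC}=T^*(G/U)/L$. This presentation defines the Poisson structure on $\g_{\cC}$.

Our purpose is to simplify the proofs of the main theorems in \cite{CM2}. No result of that paper is assumed.

\subsection{Main results}
The three statements below contain Main Theorems 1--3 of \cite{CM2}. For the first, let $\cE_{\cC}$ be the set of all cosets $gU_Q\subseteq G$, where $g\in G$ and $U_Q$ is the unipotent radical of some $Q\in\cC$. It is a homogeneous $G\times G$-variety, and a groupoid over $\cC$ under multiplication of subsets.

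\begin{mtheorem}\label{main1}
The cotangent bundle $(T^*G)_{\cC}\coloneqq T^*\cE_{\cC}$ is canonically an algebraic symplectic groupoid over $\g_{\cC}$, and it induces the Poisson structure of $\g_{\cC}$.
\end{mtheorem}

In \cite{CM2}, one groupoid is built for each $P\in\cC$, and these are glued along comparison isomorphisms. Each of them turns out to be a presentation of $T^*\cE_{\cC}$, whose definition involves no choice.

Let $((T^*G)_{\cC})\reg$ be the restriction of this groupoid to the union of the top-dimensional symplectic leaves of $\g_{\cC}$. Choose a principal $\mathfrak{sl}_2$-triple $(e,h,f)$, and put $\Kos\coloneqq e+\g_f$ and $\Kos_{\cC}\coloneqq\mu^{-1}(\Kos)$. Suppose that $m,n\geq0$ and $k\coloneqq m+n\geq1$. The symplectic manifold $(T^*G)_{\cC}^{m,n}$ consists of the $k$-tuples of arrows with a common source $z\in\Kos_{\cC}$, modulo right multiplication by arrows $u_1,\dots,u_k$ from $z$ to $z$ that satisfy $u_1\cdots u_m=u_{m+1}\cdots u_k$; see Subsection \ref{sub:slices}. Taking $\cC=\{G\}$ gives the open Moore--Tachikawa variety $(T^*G)^{m,n}$. Denote by $C_{m,n}$ the connected cobordism of genus zero with $m$ incoming and $n$ outgoing circles.

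\begin{mtheorem}\label{main2}
The slice $\Kos_{\cC}$ determines a TQFT $\eta:\Cob\too\WS$ with $\eta(S^1)=((T^*G)_{\cC})\reg$ and $\eta(C_{m,n})=[(T^*G)_{\cC}^{m,n}]$ whenever $(m,n)\neq(0,0)$.
\end{mtheorem}

The substance of this theorem is that $\Kos_{\cC}$ meets each top-dimensional leaf exactly once. Crooks and Mayrand obtain existence by constructing regular elements in cosets of the nilradical. They obtain uniqueness from a conjugacy statement for those elements and the fact that regular centralizers lie in parabolic subgroups. We replace these steps by a count. The map from $\Kos_{\cC}$ to the space of top-dimensional leaves is proper and \'etale, and a generic fiber shows that it has one sheet.

For the third statement, let $G$ act on $T^*\cE_{\cC}$ through left translation of cosets, and write $\uuu_z$ for the unit arrow at $z$. A bar over a symplectic manifold indicates that its form has been negated.

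\begin{mtheorem}\label{main3}
If $(m,n)\neq(0,0)$, then
$$R_{\cC}^{m,n}\coloneqq\Big\{\big([g_1\uuu_z,\dots,g_k\uuu_z],[g_1\uuu_{\mu(z)},\dots,g_k\uuu_{\mu(z)}]\big):g_1,\dots,g_k\in G,\ z\in\Kos_{\cC}\Big\}$$
is a closed, embedded Lagrangian submanifold of $(T^*G)_{\cC}^{m,n}\times\overline{(T^*G)^{m,n}}$, isomorphic to $\Kos_{\cC}\times_{\Kos}(T^*G)^{m,n}$. In particular, it is a Lagrangian relation from $(T^*G)_{\cC}^{m,n}$ to $(T^*G)^{m,n}$.
\end{mtheorem}

The relation in \cite[Section 7]{CM2} is a composite of three others. Its analysis rests on a long transversality calculation, and the conclusion is that it is an immersed Lagrangian. We parametrize the same set directly, and need only one identity between tautological $1$-forms.

\subsection{Multiplicative counterparts}
Our covering argument is written for $\g_{\cC}$ and $G_{\cC}$ simultaneously. It therefore also yields the multiplicative TQFTs of \cite{CM2}; see Proposition \ref{prop:mult} and Theorem \ref{thm:mult}. The Lusztig--Spaltenstein theory of induced classes \cite{LS}, which enters the original proof, is no longer required.

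\subsection{Relation to earlier work}
We quote the classical theory of regular elements, the definition and formal properties of $\WS$, the description of TQFTs by Frobenius objects, and Boalch's quasi-Hamiltonian structure on $G\times_UP$. These are stated where they are used. Theorem \ref{thm:tqft} and Proposition \ref{prop:mult} are due to Crooks and Mayrand. We include proofs of them for completeness, and the ideas in those two proofs are theirs.

Cotangent groupoids were introduced by Coste, Dazord, and Weinstein \cite{CDW}, and $\cE_{\cC}$ is the familiar space of horocycles. For Lie algebras, the isomorphism in Theorem \ref{thm:slice} also follows from a known Cartesian square over $\g\reg$; see \cite[Subsection 3.5]{Riche} and \cite[Subsection 2.4]{Gannon}. We do not use that square. The dimension estimate in our proof is a form of the one in \cite[Lemma 4.1]{CM2}. Finally, Section \ref{sec:lag} implicitly uses the homomorphism from the regular centralizers of $G$ to those of $L$. Versions of it appear in \cite[Section 2]{Ngo}, \cite{Gannon}, and \cite[Section 7]{JY}.

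\subsection{Organization}
Section \ref{sec:tqft} reviews the passage from slices to TQFTs. Section \ref{sec:slice} contains the covering argument. Main Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:add}, and Main Theorem \ref{main3} in Section \ref{sec:lag}. Section \ref{sec:mult} treats the multiplicative case.

\section{Quasi-symplectic groupoids and TQFTs}\label{sec:tqft}
This section is background, and it involves no semisimple groups. Subsections \ref{sub:slices} and \ref{sub:ws} give the definitions, and Subsection \ref{sub:tqft} derives the TQFT of a slice.

\subsection{Groupoids and slices}\label{sub:slices}
Manifolds, maps, and forms are holomorphic. In a groupoid with source $\sss$ and target $\ttt$, a product $ab$ is defined when $\sss(a)=\ttt(b)$. A Lie groupoid $\cG\tto X$ with a multiplicative $2$-form $\omega$ and a closed $3$-form $\phi$ on $X$ is \textit{quasi-symplectic} if
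$$\dd\omega=\sss^*\phi-\ttt^*\phi,\qquad\dim\cG=2\dim X,\qquad\ker\omega\cap\ker\dd\sss\cap\ker\dd\ttt=0\ \text{ along the units}.$$
Negating both forms gives $\overline{\cG}$. The groupoid is \textit{symplectic} if $\phi=0$ and $\omega$ is non-degenerate. It then induces the Poisson structure on $X$ for which $\ttt$ is Poisson.

Let $A=\ker\dd\sss|_X$ be the Lie algebroid of a quasi-symplectic groupoid, $\rho=\dd\ttt$ its anchor, and $\sigma(a)=(\iota_a\omega)|_{TX}$. The map $(\rho,\sigma)$ embeds $A$ as a Lagrangian subbundle of $TX\oplus T^*X$ \cite{BCWZ,Xu}. Hence $\sigma$ identifies $\ker\rho_x$ with the conormal space at $x$ to the orbit $\cG\cdot x$.

A closed submanifold $S\subseteq X$ is an \textit{admissible global slice} if it meets each orbit in exactly one point $x$, at which $T_xX=T_xS\oplus T_x(\cG\cdot x)$ and the isotropy group is abelian. In this case, $\cA\coloneqq\sss^{-1}(S)\cap\ttt^{-1}(S)$ is a smooth family of abelian groups over $S$, each of dimension $\dim S$. Given $k=m+n\geq1$, put $\epsilon_i=1$ for $i\leq m$ and $\epsilon_i=-1$ for $i>m$, and define
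$$Z\coloneqq\{a\in\cG^k:\sss(a_1)=\dots=\sss(a_k)\in S\},\qquad\cA^{m,n}\coloneqq\{u\in Z\cap\cA^k:u_1^{\epsilon_1}\cdots u_k^{\epsilon_k}=\uuu\}.$$
Then $\cA^{m,n}\tto S$ is a closed Lie subgroupoid of $\cG^k$, so that it acts freely and properly on $Z$ by right multiplication. The quotient $\cG_S^{m,n}\coloneqq Z/\cA^{m,n}$ is a manifold with a submersion to $S$, and
\begin{equation}\label{eq:dim}
\dim\cG_S^{m,n}=k\dim X-(k-2)\dim S.
\end{equation}
As $\omega$ is multiplicative, the form $\Omega\coloneqq\sum_i\epsilon_i\pr_i^*\omega$ vanishes on $\cA^{m,n}$ and descends from $Z$ to $\cG_S^{m,n}$. Inverting the last $n$ arrows identifies $\cG_S^{m,n}$ with the reduced space used in \cite{CM2}. Interchanging the names of source and target affects only an overall sign.

\subsection{The category $\WS$}\label{sub:ws}
A \textit{$1$-shifted Lagrangian} on $(\cG,\omega,\phi)$ is a Lie groupoid morphism $f:\cL\too\cG$ with a $2$-form $\gamma$ on the objects of $\cL$. One requires that
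\begin{equation}\label{eq:isotropic}
f^*\omega=\ttt^*\gamma-\sss^*\gamma\quad\text{and}\quad f^*\phi=-\dd\gamma,
\end{equation}
and that the anchor of $\cL$ and $\dd f$ identify the Lie algebroid of $\cL$ with
\begin{equation}\label{eq:nondeg}
\{(v,a):\dd f(v)=\rho(a),\ \iota_v\gamma=f^*\sigma(a)\}.
\end{equation}
A \textit{Hamiltonian $\cG$-space} is a $\cG$-manifold $Y$ with a $2$-form that makes $\cG\ltimes Y\too\cG$ a $1$-shifted Lagrangian. It is a symplectic manifold if $\cG$ is symplectic.

The symmetric monoidal category $\WS$ has quasi-symplectic groupoids as objects and the Cartesian product as tensor product. We use the following features of its construction; see \cite[Sections 2 and 3]{CM1} and \cite{Mayrand}.
\begin{itemize}
\item[(W1)] A $1$-shifted Lagrangian $\cL$ on $\cG_1\times\overline{\cG_2}$ gives a morphism $[\cL]:\cG_1\too\cG_2$. Identities and braidings are given by the graphs of identity maps and flips, with $\gamma=0$. For a Hamiltonian space $Y$, the morphism given by its action groupoid is denoted $[Y]$.
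\item[(W2)] The composite of $[\cL_1]:\cG_1\too\cG_2$ and $[\cL_2]:\cG_2\too\cG_3$ is given by the homotopy fiber product over $\cG_2$, provided that the latter is transverse. Its objects are triples $(y_1,c,y_2)$, where $y_i$ is an object of $\cL_i$ and $c\in\cG_2$ runs from the image of $y_1$ to that of $y_2$. Its $2$-form is $\gamma_1+\gamma_2-c^*\omega_2$.
\item[(W3)] Suppose that $(f,\gamma)$ satisfies \eqref{eq:isotropic} and that $j:\cL'\too\cL$ is an essential equivalence of Lie groupoids. Then $(f,\gamma)$ is Lagrangian if and only if $(f\circ j,j^*\gamma)$ is, and in that case $[\cL]=[\cL']$.
\end{itemize}
A TQFT is a symmetric monoidal functor on the two-dimensional cobordism category $\Cob$. Giving one is equivalent to giving a commutative Frobenius object \cite[Section 3.6]{Kock}.

\subsection{The TQFT of a slice}\label{sub:tqft}

\begin{theorem}[Crooks--Mayrand \cite{CM1,CM2}]\label{thm:tqft}
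Let $S$ be an admissible global slice to a quasi-symplectic groupoid $(\cG,\omega,\phi)$, and assume that $\phi|_S=0$. Then each $\cG_S^{m,n}$ is a Hamiltonian $\cG^m\times\overline{\cG}{}^n$-space, and there is a TQFT $\Cob\too\WS$ that sends $S^1$ to $\cG$ and $C_{m,n}$ to $[\cA^{m,n}]=[\cG_S^{m,n}]$ for all $(m,n)\neq(0,0)$.
\end{theorem}

\begin{proof}
Put $\cK=\cG^m\times\overline{\cG}{}^n$. The inclusion $\cA^{m,n}\too\cK$ satisfies \eqref{eq:isotropic} with $\gamma=0$. An element of \eqref{eq:nondeg} consists of $v\in T_xS$ and $a_1,\dots,a_k\in A_x$ such that $\rho(a_i)=v$ for all $i$ and $\sigma(\sum\epsilon_ia_i)$ vanishes on $T_xS$. Since $T_xS$ is complementary to the orbit, these conditions say that $v=0$, $a_i\in\ker\rho_x$, and $\sum\epsilon_ia_i=0$. They describe the Lie algebroid of $\cA^{m,n}$, which is therefore Lagrangian.

The groupoid $\cK$ acts on $\cG_S^{m,n}$ by left multiplication. Equations \eqref{eq:isotropic} hold for this action, because $\Omega$ is multiplicative and $\phi|_S=0$. Sending $x\in S$ to $[\uuu_x,\dots,\uuu_x]$ defines an essential equivalence $\cA^{m,n}\too\cK\ltimes\cG_S^{m,n}$, under which the $2$-form pulls back to zero. By (W3), $\cG_S^{m,n}$ is Hamiltonian and $[\cG_S^{m,n}]=[\cA^{m,n}]$. Likewise, the essential equivalence $\cA\too\cG$ shows that $[\cA^{1,1}]=\id$.

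We next verify the rule for gluing along one circle. If $n,m'\geq1$ and $m+n+m'+n'>2$, it reads
\begin{equation}\label{eq:glue}
\big(\id^{\otimes(n-1)}\otimes[\cA^{m',n'}]\big)\circ\big([\cA^{m,n}]\otimes\id^{\otimes(m'-1)}\big)=[\cA^{m+m'-1,\,n+n'-1}].
\end{equation}
The homotopy fiber product is transverse, since $S$ is transverse to the orbits and every unglued factor has an identity on one side. An object consists of a point $x\in S$, an element $c\in\cA_x$ at the glued factor, and an arbitrary arrow out of or into $x$ at each other factor. The identity factors move these other arrows to units, in exactly one way. A pair $(u,u')\in\cA^{m,n}\times_S\cA^{m',n'}$ replaces $c$ by $u_1'cu_k^{-1}$. At least one of $u,u'$ has a second entry, so that $(u,u')\mapsto u_1'u_k^{-1}$ is a surjective submersion onto $\cA$. Thus the inclusion of the full subgroupoid on the objects made of units is an essential equivalence, and the $2$-form vanishes on these objects. This subgroupoid is $\{(u,u'):u_k=u_1'\}$. Deleting the common entry identifies it with $\cA^{m+m'-1,\,n+n'-1}$, which proves \eqref{eq:glue}.

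Since $\cA$ is abelian, $\cA^{m,n}$ is invariant under permutations of its inputs and of its outputs. Take $[\cA^{2,1}]$, $[\cA^{0,1}]$, $[\cA^{1,2}]$, and $[\cA^{1,0}]$ as product, unit, coproduct, and counit. Each axiom of a commutative Frobenius object follows from this invariance, \eqref{eq:glue}, and $[\cA^{1,1}]=\id$. Every $C_{m,n}$ is obtained from the four generating cobordisms by gluing along one circle at a time, so the resulting TQFT sends it to $[\cA^{m,n}]$.
\end{proof}

\section{Slices in partial Grothendieck--Springer resolutions}\label{sec:slice}
Here we treat the additive and multiplicative cases together, without reference to $2$-forms. Subsection \ref{sub:regular} lists the classical facts that we need, Subsection \ref{sub:groupoid} describes the groupoid, and Subsection \ref{sub:covering} produces its slice.

\subsection{Regular elements}\label{sub:regular}
Fix $P\in\cC$, with unipotent radical $U$ and Levi quotient $L=P/U$. Fix also a maximal torus $T\subseteq P$, and put $\ell=\dim T$. For an algebraic group $H$, let $X_H$ mean $\mathrm{Lie}(H)$ in the \textit{additive case} and $H$ in the \textit{multiplicative case}. The group $H$ acts on $X_H$ by conjugation. Let $S\subseteq X_G$ be $\Kos$ in the additive case. In the multiplicative case, let it be a Steinberg slice
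$$\Ste=U_{\alpha_1}\dot s_1\cdots U_{\alpha_\ell}\dot s_\ell,$$
where the $U_{\alpha_i}$ are the simple root subgroups and the $\dot s_i$ represent the simple reflections. As in \cite{CM2}, the multiplicative statements about slices assume that $G$ is simply connected. We make that assumption throughout the multiplicative case of this section, although the definition \eqref{eq:groupoid} does not need it.

Let $H$ be $G$ or $L$, with Weyl group $W_H$ and adjoint quotient $\chi_H:X_H\too\cc_H\coloneqq X_T/W_H$. Every centralizer $H_x$ has dimension at least $\ell$, and $x\in X_H$ is \textit{regular} if equality holds. The following facts are in \cite{Kostant}, \cite{Steinberg}, and \cite[Chapter III]{SS}.
\begin{itemize}
\item[(R1)] The variety $\cc_H$ is smooth and connected of dimension $\ell$. The map $\chi_H$ is a submersion at regular elements, and each of its fibers contains exactly one regular orbit.
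\item[(R2)] The centralizer of a regular element is abelian.
\item[(R3)] The slice $S$ is closed in $X_G$, consists of regular elements, and is transverse to the $G$-orbits. The map $\chi_G:S\too\cc_G$ is an isomorphism.
\end{itemize}
The statements for $L$ follow from those for its derived group $L'$. In the multiplicative case, one uses that $L'$ is simply connected and that $\cc_L$ is the quotient of $Z(L)^\circ\times\cc_{L'}$ by a free action of the finite group $Z(L)^\circ\cap L'$.

\subsection{The groupoid and its orbits}\label{sub:groupoid}
Write $x\mapsto\bar x$ for the projections $P\too L$ and $X_P\too X_L$, and set
$$M\coloneqq G\times_UX_P,\qquad\kappa:M\too X_L,\quad[g:x]\mapsto\bar x.$$
The group $G\times L$ acts on $M$ by $(h,\bar b)\cdot[g:x]=[hgb^{-1}:b\cdot x]$. The map $\kappa$ is a $G$-invariant, $L$-equivariant, surjective submersion with connected fibers. Sending $[g:x]$ to $(gPg^{-1},g\cdot x)$ makes $M$ a principal $L$-bundle over $X_{\cC}$, which denotes $\g_{\cC}$ or $G_{\cC}$ according to the case. Note that $\dim X_{\cC}=\dim G$, and that $\mu:X_{\cC}\too X_G$ is proper because $\cC$ is projective.

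Following \cite{CM2}, consider the smooth algebraic groupoid
\begin{equation}\label{eq:groupoid}
\cG_{\cC}\coloneqq(M\times_{X_L}M)/L\tto X_{\cC},\qquad\ttt[p,q]=[p],\quad\sss[p,q]=[q],\quad[p,q][q,r]=[p,r].
\end{equation}
It has dimension $2\dim G$. Let $(X_{\cC})\reg$ be the union of its top-dimensional orbits, and $(\cG_{\cC})\reg$ its restriction to this set. Define $\chi:X_{\cC}\too\cc_L$ by $\chi[p]=\chi_L(\kappa(p))$.

\begin{lemma}\label{lem:orbits}
The isotropy group at $[p]$ is isomorphic to $L_{\kappa(p)}$, and the orbit through $[p]$ is connected and $G$-stable of codimension $\dim L_{\kappa(p)}$. Hence $(X_{\cC})\reg$ is the open set on which $\kappa(p)$ is regular. On this set, $\chi$ is a submersion whose fibers are the orbits.
\end{lemma}

\begin{proof}
Each arrow from $[q]$ to $[p]$ equals $[p,l\cdot q]$ for a unique $l\in L$ with $l\cdot\kappa(q)=\kappa(p)$, and composing arrows multiplies these elements. So the isotropy group is $L_{\kappa(p)}$ and the orbit is $\kappa^{-1}(L\cdot\kappa(p))/L$. The remaining claims follow from the properties of $\kappa$ and from (R1).
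\end{proof}

\subsection{The covering argument}\label{sub:covering}
Put $S_{\cC}\coloneqq\mu^{-1}(S)$. We have a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
S_{\cC}\arrow[r,"\chi"]\arrow[d,"\mu"']&\cc_L=X_T/W_L\arrow[d]\\
S\arrow[r,"\chi_G","\cong"']&\cc_G=X_T/W_G.
\end{tikzcd}
\end{equation}
Indeed, if $L$ is identified with the Levi subgroup of $P$ containing $T$, then $\bar x$ is a limit of $T$-conjugates of $x\in X_P$. It follows that $\chi_G(\bar x)=\chi_G(x)$.

\begin{theorem}\label{thm:slice}
The set $S_{\cC}$ is a closed submanifold of $(X_{\cC})\reg$, and $\chi:S_{\cC}\too\cc_L$ is an isomorphism. Consequently, $S_{\cC}$ is an admissible global slice to $(\cG_{\cC})\reg$.
\end{theorem}

\begin{proof}
Let $z\in S_{\cC}$. By equivariance, $\dd\mu$ maps $T_z(G\cdot z)$ onto $T_{\mu(z)}(G\cdot\mu(z))$, which is complementary to $T_{\mu(z)}S$. Hence $\mu$ is transverse to $S$, the set $S_{\cC}$ is a closed submanifold of dimension $\ell$, and
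\begin{equation}\label{eq:transverse}
T_zX_{\cC}=T_zS_{\cC}+T_z(G\cdot z).
\end{equation}
The groupoid orbit of $z$ contains $G\cdot z$, and so has codimension at most $\ell$. By Lemma \ref{lem:orbits}, $z\in(X_{\cC})\reg$ and $\dd\chi_z$ is surjective. As $\dd\chi_z$ kills $T_z(G\cdot z)$, equation \eqref{eq:transverse} shows that $\chi:S_{\cC}\too\cc_L$ is a local biholomorphism. It is proper, because its composite with $\cc_L\too\cc_G$ is proper by \eqref{eq:square}. It is therefore a covering of the connected manifold $\cc_L$, with some finite number $d$ of sheets.

To find $d$, choose $t\in X_T$ that is regular in $X_G$ and has trivial stabilizer in $W_G$. If $Q\in\cC$ and $t\in X_Q$, then the semisimple element $t$ is centralized by a maximal torus of $Q$, which must be $G_t^\circ=T$. So $\mu^{-1}(t)$ corresponds to the members of $\cC$ that contain $T$. These are the $N\coloneqq|W_G/W_L|$ Weyl conjugates of $P$. The point of $S$ over $\chi_G(t)$ is conjugate to $t$, and hence also has $N$ preimages under $\mu$. On the other hand, $\cc_L$ has $N$ points over $\chi_G(t)$. Counting the points of $S_{\cC}$ over $\chi_G(t)$ along the two routes in \eqref{eq:square} gives $N=dN$. Thus $d=1$.

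The last assertion now follows from Lemma \ref{lem:orbits} and (R2).
\end{proof}

\begin{corollary}\label{cor:stab}
If $z\in S_{\cC}$ and $u\in G$ fixes $\mu(z)$, then $u$ fixes $z$.
\end{corollary}

\begin{proof}
The points $z$ and $u\cdot z$ both lie in $S_{\cC}$ and have the same image under $\chi$.
\end{proof}

\section{TQFTs in the additive case}\label{sec:add}
Subsection \ref{sub:cosets} identifies the additive groupoid $\cG_{\cC}$ with $T^*\cE_{\cC}$ and proves Main Theorem \ref{main1}. Main Theorem \ref{main2} follows in Subsection \ref{sub:main2}.

\subsection{The cotangent groupoid of $\cE_{\cC}$}\label{sub:cosets}
A coset $a=gU_Q$ determines $Q$ as the normalizer of $a^{-1}a=U_Q$. Regard $a$ as an arrow from $Q$ to $Q'=gQg^{-1}$. Multiplication $\mathsf{m}$ of subsets then makes $\cE_{\cC}$ a groupoid over $\cC$. The group $G\times G$ acts transitively on $\cE_{\cC}$ by left and right translation, and the coset $U$ has stabilizer $P\times_LP$. This gives $\cE_{\cC}$ a variety structure that does not depend on $P$, together with an isomorphism
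\begin{equation}\label{eq:cosets}
(G/U\times G/U)/L\too\cE_{\cC},\qquad[g_1U,g_2U]\mapsto g_1Ug_2^{-1}.
\end{equation}
In these terms, multiplication is $[y_1,y_2][y_2,y_3]=[y_1,y_3]$.

The structure maps of the cotangent groupoid \cite{CDW} are as follows. A covector $\xi\in T_a^*\cE_{\cC}$ has source $(Q,x)$ and target $(Q',x')$, where
$$\langle x,v\rangle=\xi\Big(\tfrac{d}{d\tau}\big|_{0}\,a\exp(\tau v)\Big)\quad\text{and}\quad\langle x',v\rangle=\xi\Big(\tfrac{d}{d\tau}\big|_{0}\exp(\tau v)\,a\Big)\quad\text{for all }v\in\g.$$
These points lie in $\g_{\cC}$, as $\mathrm{Lie}(U_Q)^\perp=\mathrm{Lie}(Q)$. The product is characterized by $(\xi\xi')(\dd\mathsf{m}(w,w'))=\xi(w)+\xi'(w')$. None of this refers to $P$, so we are free to use $P$ in checking its properties.

\begin{proof}[Proof of Main Theorem \ref{main1}]
The Killing form identifies $T^*(G/U)$ with $M=G\times_U\p$, where $\p=\mathrm{Lie}(P)$. The tautological $1$-form is $\lambda_M=\langle x,g^{-1}\dd g\rangle$ at $[g:x]$, and $\kappa$ is the moment map for $L$ up to sign. Under \eqref{eq:cosets}, covectors on $\cE_{\cC}$ lift to the pairs $(p,-q)\in M\times M$ that annihilate the diagonal $L$-orbit. This condition says that $\kappa(p)=\kappa(q)$. Hence $T^*\cE_{\cC}=\cG_{\cC}$ as varieties, and the tautological form $\lambda_{\cC}$ of $T^*\cE_{\cC}$ lifts to
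\begin{equation}\label{eq:liouville}
\pr_1^*\lambda_M-\pr_2^*\lambda_M\quad\text{on }M\times_{X_L}M.
\end{equation}
For $p=[g_1:x_1]$ and $q=[g_2:x_2]$, the formulas above give $x'=\Ad_{g_1}x_1$ and $x=\Ad_{g_2}x_2$. The product of $(p,-q)$ and $(q,-r)$ is $(p,-r)$, since the middle terms cancel. So the structure maps are those of the algebraic groupoid \eqref{eq:groupoid}. The form \eqref{eq:liouville} is multiplicative, and therefore $T^*\cE_{\cC}$ is a symplectic groupoid.

Let $f$ be a local function on $\g_{\cC}=M/L$. The Hamiltonian vector field $V_f$ of its pullback to $M$ is $L$-invariant and tangent to the fibers of $\kappa$. By \eqref{eq:liouville}, $(V_f,0)$ descends to the Hamiltonian vector field of $\ttt^*f$. It follows that $\ttt$ is a Poisson map.
\end{proof}

Formula \eqref{eq:liouville} also shows that $T^*\cE_{\cC}$ is the symplectic reduction of $M\times\overline M$ by $L$ at level zero. It is thus the groupoid called $(T^*G)_{\cC}$ in \cite{CM2}.

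\subsection{Proof of Main Theorem \ref{main2}}\label{sub:main2}
The orbits of $(T^*G)_{\cC}$ are connected by Lemma \ref{lem:orbits}, so they are the symplectic leaves of $\g_{\cC}$. Hence $((T^*G)_{\cC})\reg=(\cG_{\cC})\reg$. By Theorem \ref{thm:slice}, $\Kos_{\cC}$ is an admissible global slice to this symplectic groupoid. Apply Theorem \ref{thm:tqft} with $\phi=0$.\qed

\section{Lagrangian relations}\label{sec:lag}
We compare tautological forms in Subsection \ref{sub:identity}, and deduce Main Theorem \ref{main3} in Subsection \ref{sub:main3}.

\subsection{An identity of $1$-forms}\label{sub:identity}
For $g\in G$ and $z=[p]\in\g_{\cC}$, set $\Phi(g,z)\coloneqq g\uuu_z=[g\cdot p,p]$. By \eqref{eq:groupoid}, $\Phi$ is a morphism from the action groupoid $G\ltimes\g_{\cC}$ to $(T^*G)_{\cC}$. Writing $p=[h:x]$ and using \eqref{eq:liouville}, we find that
\begin{equation}\label{eq:key}
\Phi^*\lambda_{\cC}=\langle x,(gh)^{-1}\dd(gh)-h^{-1}\dd h\rangle=\langle\Ad_hx,g^{-1}\dd g\rangle=\langle\mu(z),g^{-1}\dd g\rangle.
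\end{equation}
For $\cC=\{G\}$, the map $\Phi$ is the left trivialization $G\ltimes\g\cong T^*G$. Thus \eqref{eq:key} says that the maps $(g,z)\mapsto g\uuu_z$ and $(g,z)\mapsto g\uuu_{\mu(z)}$ pull back the tautological forms of $(T^*G)_{\cC}$ and $T^*G$ to the same $1$-form.

\subsection{Proof of Main Theorem \ref{main3}}\label{sub:main3}
Abbreviate $Y_{\cC}=(T^*G)_{\cC}^{m,n}$ and $Y=(T^*G)^{m,n}$. In the left trivialization, $Y$ is the quotient of $G^k\times\Kos$ by the relation
\begin{equation}\label{eq:relation}
(g_1,\dots,g_k,x)\sim(g_1u_1,\dots,g_ku_k,x),\qquad u_i\in G_x,\quad u_1^{\epsilon_1}\cdots u_k^{\epsilon_k}=1.
\end{equation}
Since $Y\too\Kos$ is a submersion, $B\coloneqq\Kos_{\cC}\times_{\Kos}Y$ is a closed submanifold of $\Kos_{\cC}\times Y$. Both slices have dimension $\ell$, so \eqref{eq:dim} gives
\begin{equation}\label{eq:half}
\dim B=\dim Y=\dim Y_{\cC}.
\end{equation}
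The base change of $G^k\times\Kos\too Y$ is a surjective submersion $\pi:G^k\times\Kos_{\cC}\too B$.

Consider the map $G^k\times\Kos_{\cC}\too Y_{\cC}\times Y$ that parametrizes $R_{\cC}^{m,n}$. We claim that it is constant on the fibers of $\pi$. This is clear for its second component. For the first, take $u_1,\dots,u_k$ as in \eqref{eq:relation} with $x=\mu(z)$. They fix $z$ by Corollary \ref{cor:stab}. As $\Phi$ is a groupoid morphism,
$$\Phi(g_iu_i,z)=\Phi(g_i,z)\Phi(u_i,z)\quad\text{and}\quad\Phi(u_1,z)^{\epsilon_1}\cdots\Phi(u_k,z)^{\epsilon_k}=\uuu_z.$$
The tuples $(g_iu_i\uuu_z)_i$ and $(g_i\uuu_z)_i$ therefore define the same point of $Y_{\cC}$, which proves the claim. We obtain a holomorphic map $j:B\too Y_{\cC}\times Y$ with image $R_{\cC}^{m,n}$.

The composite of $j$ with the projection $Y_{\cC}\times Y\too\Kos_{\cC}\times Y$ is the inclusion of the closed submanifold $B$. Hence $j$ is a proper injective immersion, that is, a closed embedding. By \eqref{eq:key}, the symplectic forms of $Y_{\cC}$ and $Y$ have the same pullback to $G^k\times\Kos_{\cC}$. Since $\pi$ is a surjective submersion, $j(B)$ is isotropic in $Y_{\cC}\times\overline Y$. It is Lagrangian by \eqref{eq:half}.\qed

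\begin{remark}
The three relations composed in \cite[Subsection 7.2]{CM2} successively lift a point of $Y_{\cC}$ to a tuple of arrows, relate each arrow of the form $g\uuu_z$ to $g\uuu_{\mu(z)}$, and project the new tuple to $Y$. Their set-theoretic composite is thus $R_{\cC}^{m,n}$.
\end{remark}

\section{TQFTs in the multiplicative case}\label{sec:mult}
We now take $M=G\times_UP$ and write $\mathrm{D}(G)_{\cC}\tto G_{\cC}$ for the groupoid \eqref{eq:groupoid}. Its slice was found in Section \ref{sec:slice}. Subsection \ref{sub:form} supplies its $2$-form, and Subsection \ref{sub:multtqft} gives the TQFT.

\subsection{The quasi-symplectic structure}\label{sub:form}
The group $G$ need not be simply connected in this subsection. Let $\phi_G$ and $\phi_L$ be the Cartan $3$-forms defined by the Killing form of $\g$, and put $\nu[g:x]=gxg^{-1}$. The double $\mathrm{D}(G)=G\times G$ carries a quasi-Hamiltonian $2$-form \cite{AMM}. Its restriction to $G\times P$ descends to an algebraic $2$-form $\gamma$ on $M$, which makes $M$ a quasi-Hamiltonian $G\times L$-space with moment map $p\mapsto(\nu(p),\kappa(p)^{-1})$; see \cite[Section 4]{Boalch} or \cite[Example 4.5]{BM}. We use the following consequences of the quasi-Hamiltonian axioms.
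\begin{itemize}
\item[(Q1)] The form $\gamma$ is invariant, and $\dd\gamma=\kappa^*\phi_L-\nu^*\phi_G$.
\item[(Q2)] The contraction of $\gamma$ with a generating vector field of $L$ is the pullback of a $1$-form under $\kappa$.
\item[(Q3)] One has $\ker\gamma\cap\ker\dd\nu\cap\ker\dd\kappa=0$.
\end{itemize}

\begin{proposition}\label{prop:mult}
The form $\pr_1^*\gamma-\pr_2^*\gamma$ on $M\times_{X_L}M$ descends to a form $\omega$ on $\mathrm{D}(G)_{\cC}$. The triple $(\mathrm{D}(G)_{\cC},\omega,\mu^*\phi_G)$ is an algebraic quasi-symplectic groupoid, independent of $P$ up to canonical isomorphism.
\end{proposition}

\begin{proof}
On $M\times_{X_L}M$ we have $\kappa\circ\pr_1=\kappa\circ\pr_2$. By (Q1) and (Q2), the form $\pr_1^*\gamma-\pr_2^*\gamma$ is therefore $L$-basic, and its descent satisfies $\dd\omega=\sss^*\mu^*\phi_G-\ttt^*\mu^*\phi_G$. It is multiplicative by \eqref{eq:groupoid}. A vector in $\ker\dd\sss\cap\ker\dd\ttt$ at $[p,p]$ is represented by $(v,0)$, where $v$ is tangent to the $L$-orbit of $p$ and $\dd\kappa(v)=0$. Also $\dd\nu(v)=0$, as $\nu$ is $L$-invariant. If this vector lies in $\ker\omega$, then pairing it with all $(w,w)$ shows that $v\in\ker\gamma$. Hence $v=0$ by (Q3).

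For $h\in G$, the symmetry $(g,x)\mapsto(gh^{-1},hxh^{-1})$ of the double identifies the construction for $P$ with that for $hPh^{-1}$. Replacing $h$ by $hb$ with $b\in P$ changes this identification by the action of $\bar b\in L$, which is trivial on the quotient \eqref{eq:groupoid}.
\end{proof}

\subsection{The TQFT of a Steinberg slice}\label{sub:multtqft}
Let $G$ be simply connected. By Theorem \ref{thm:slice}, $\Ste_{\cC}\coloneqq\mu^{-1}(\Ste)$ is an admissible global slice to $(\mathrm{D}(G)_{\cC})\reg$. Write $\mathrm{D}(G)_{\cC}^{m,n}$ for the associated spaces of Subsection \ref{sub:slices}.

\begin{theorem}\label{thm:mult}
The slice $\Ste_{\cC}$ determines a TQFT $\delta:\Cob\too\WS$ with $\delta(S^1)=(\mathrm{D}(G)_{\cC})\reg$ and $\delta(C_{m,n})=[\mathrm{D}(G)_{\cC}^{m,n}]$ whenever $(m,n)\neq(0,0)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:tqft} and Proposition \ref{prop:mult}, it suffices to show that $\phi_G$ vanishes on $\Ste$. Moving the $\dot s_i$ to the right gives $\Ste=U_{\beta_1}\cdots U_{\beta_\ell}\,\dot s_1\cdots\dot s_\ell$, where the roots $\beta_i=s_1\cdots s_{i-1}(\alpha_i)$ are positive. So $\Ste$ lies in a translate of a maximal unipotent subgroup. The Killing form vanishes on the Lie algebra of that subgroup, and $\phi_G$ is bi-invariant. Hence $\phi_G|_{\Ste}=0$.
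\end{proof}

\end{document}
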